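\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lowD}{\underline{D}}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\eop}{\hfill\rule{1.2ex}{1.2ex}\bigskip}

\begin{document}
\title[Strongly subdifferentiable bump functions]{Strongly subdifferentiable bump functions exist only on Asplund spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function on a Banach space is strongly subdifferentiable if, at each point, its one-sided difference quotients converge uniformly over all directions of norm one. A Banach space is known to be an Asplund space if it has a strongly subdifferentiable norm or a Fr\'echet differentiable bump function. We show that a continuous strongly subdifferentiable bump function is already enough. The proof rests on a version of Simons' inequality for functions that need be neither convex nor locally Lipschitz.
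\end{abstract}
\maketitle

\noindent
The functions studied here are smooth in the following one-sided sense.

\begin{definition}
Let $\Omega$ be an open subset of a real Banach space. A function $f:\Omega\to\R$ is strongly subdifferentiable (SSD) if, for each $x\in\Omega$, the quotients
$$\frac{f(x+th)-f(x)}{t}$$
converge to a finite limit as $t\downarrow 0$, uniformly over all $h$ of norm one.
\end{definition}

\noindent
Fr\'echet differentiable functions are SSD, and so are the norm of $c_0$ and all norms in finite dimension. By a bump we mean a continuous real function on the whole space whose support is bounded and non-empty.

Two classical theorems derive the Asplund property from smoothness. Ekeland and Lebourg \cite{EL} proved in 1976 that a space with a Fr\'echet differentiable bump is an Asplund space (see also \cite{LW}). Later Godefroy deduced from Simons' inequality \cite{Sim} that a space with an SSD norm is an Asplund space; see \cite{FP, GMZ}, and \cite{CP} for an extension to a larger class of norms. If the norm is SSD then $x\mapsto\max(1-\norm{x},0)$ is an SSD bump. So both theorems are instances of one question: {\em is every Banach space with an SSD bump an Asplund space?} As far as we know, the question goes back, for Lipschitz bumps, to the work of Godefroy, Montesinos and Zizler on SSD norms \cite{GMZ} (see \cite{GuMZ} for this circle of problems). We know of no answer in the literature even in the Lipschitz case.

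The answer is affirmative, and no Lipschitz condition is needed (Theorem \ref{main}). More precisely, on a space that is not Asplund every continuous SSD function obeys a maximum principle (Theorem \ref{maxprinciple}). Both results follow from a Simons inequality for non-convex functions (Theorem \ref{simons}). Its ingredients are differentiability outside Haar null sets (Lemma \ref{ae}), Ekeland's principle applied in a space of Bochner integrable functions, and an exhaustion by Baire's theorem (both in Lemma \ref{key}).

Neither of the classical proofs carries over. That of Ekeland and Lebourg takes the derivative at a point supplied by a variational principle, and at such a point an SSD function may have a corner. Godefroy's proof works with a boundary of the dual unit ball, as in the theorem of Rod\'e \cite{Rode} and Godefroy \cite{God} on separable boundaries, and so depends on convexity. We keep from it the idea of replacing an element of the bidual by a sequence and of moving along convex combinations of the tails of that sequence.

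To avoid the corners we move a measure instead of a single point. For a locally Lipschitz function this amounts to the familiar smoothing by convolution with a compactly supported measure (as in \cite{FWZ}), and dominated convergence does the rest. In general, however, the difference quotients have no integrable majorant. We therefore allow the mass to deviate from a rigid translation at a linear cost. The use of a variational principle on a truncated cone is in the spirit of the mean value inequalities of Clarke and Ledyaev \cite{CL}.
\smallskip

All Banach spaces are real. We write $B_X$ for the closed unit ball of $X$ and $\co A$ for the convex hull of $A$. Measures are Borel probability measures, and a Borel set {\em carries} a measure if it has measure one. Recall that $X$ is an Asplund space if and only if each separable subspace of $X$ has a separable dual \cite{DGZ}. A function $f$ on an open set is {\em pointwise Lipschitz} if for each $x$ there is $L$ such that $|f(y)-f(x)|\leq L\norm{y-x}$ for all $y$ near $x$.

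Ekeland's principle \cite{Eke} is used in the following form. If $\Phi$ is continuous and bounded below on a complete metric space $(T,d)$, if $p\in T$ and $\eta>0$, then there is $q_0\in T$ with
$$\Phi(q_0)\leq\Phi(p)\quad\mbox{and}\quad \Phi(q)\geq\Phi(q_0)-\eta\, d(q,q_0)\ \mbox{ for all } q\in T.$$

A Borel subset $N$ of a separable Banach space $X$ is {\em Haar null} if there is a measure $\nu$ such that $\nu(N-x)=0$ for all $x\in X$. By restricting, normalizing and translating $\nu$ we can have it carried by $rB_X$ for any given $r>0$. A Haar null set has empty interior, since countably many translates of a ball cover $X$. We need two results of Christensen \cite{Chr1, Chr2}, which can also be found in \cite[Ch.\ 6]{BL}: a countable union of Haar null sets is Haar null, and a real Lipschitz function on a separable Banach space is G\^ateaux differentiable outside a Haar null set.
\bigskip

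The first two lemmas are essentially known. The first is an instance of Stepanov's theorem in Banach spaces \cite{Bon}, and its proof uses a device of Mal\'y \cite{Maly}.

\begin{lemma}\label{ae}
Let $X$ be separable, $\Omega\subset X$ open and $f:\Omega\to\R$ continuous and SSD. Then $f$ is pointwise Lipschitz, and it is Fr\'echet differentiable outside a Haar null set.
\end{lemma}

\pf
Fix $x\in\Omega$ and, for $\norm{h}=1$, let $p(h)$ be the limit of the difference quotients. Choose $r>0$ such that, for $0<t\leq r$ and $\norm{h}=1$,
$$|f(x+th)-f(x)|\leq 1\quad\mbox{and}\quad |f(x+th)-f(x)-tp(h)|\leq t.$$
Taking $t=r$ gives $|p(h)|\leq 1+1/r$. Hence $|f(x+th)-f(x)|\leq(2+1/r)t$ for $0<t\leq r$, and $f$ is pointwise Lipschitz.

Cover $\Omega$ by countably many open balls $V\subset\Omega$ on each of which $f$ is bounded. For each such $V$ and each $n\in\N$ the functions
$$u(x)=\inf_{y\in V}\big(f(y)+n\norm{x-y}\big),\qquad w(x)=\sup_{y\in V}\big(f(y)-n\norm{x-y}\big)$$
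are Lipschitz on $X$ and satisfy $u\leq f\leq w$ on $V$. Let $N$ be a Haar null set outside which all these countably many functions are G\^ateaux differentiable, and let $x\in V\setminus N$. For large $n$ we have $|f(y)-f(x)|\leq n\norm{y-x}$ for all $y\in V$, and so $u(x)=f(x)=w(x)$. Then $w-u$ has a local minimum at $x$, so $u$ and $w$ have the same G\^ateaux derivative there. It follows that $f$ is G\^ateaux differentiable at $x$. Since the difference quotients converge uniformly, the derivative is a Fr\'echet derivative.
\eop

\begin{lemma}\label{sep}
Let $X$ be separable, $\Omega\subset X$ open, and let $f:\Omega\to\R$ be Fr\'echet differentiable at each point of $D\subset\Omega$. Then $f'(D)$ is norm separable.
\end{lemma}

\pf
Fix $\eps>0$. Let $A_k$ be the set of those $x\in D$ for which $x+(2/k)B_X\subset\Omega$ and
$$|f(x+h)-f(x)-f'(x)(h)|\leq\eps\norm{h}\quad\mbox{whenever }\norm{h}\leq 2/k.$$
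The $A_k$ cover $D$. Let $x,y\in A_k$, $\norm{x-y}\leq 1/k$ and $\norm{h}=1/k$. The number $f(x+h)-f(x)$ differs from $f'(x)(h)$ by at most $\eps/k$. Writing it as $(f(x+h)-f(y))-(f(x)-f(y))$, we see that it differs from $f'(y)(h)$ by at most $3\eps/k$. Thus $\norm{f'(x)-f'(y)}\leq4\eps$. Each $A_k$ is a countable union of sets of diameter at most $1/k$, so $f'(D)$ is a countable union of sets of diameter at most $4\eps$. As $\eps$ was arbitrary, $f'(D)$ is separable.
\eop

For the next two lemmas we fix a separable Banach space $X$, a bounded pointwise Lipschitz function $f:X\to\R$, a decreasing sequence $(C_k)$ of non-empty closed convex subsets of $B_X$, and a real number $\sigma$. The sets
$$E_n=\{x\in X : |f(y)-f(x)|\leq n\norm{y-x}\mbox{ for all }y\in X\},\qquad n\in\N,$$
are closed because $f$ is continuous. They cover $X$ because $f$ is bounded and pointwise Lipschitz. For $M\in\N$ put
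$$f_M(x)=\inf_{y\in X}\big(f(y)+M\norm{y-x}\big).$$
This function is bounded and $M$-Lipschitz, and $f_M\leq f_{M+1}\leq f$.

We compare two ways of measuring the growth of $f$ in the directions of the $C_k$. For $s\in\R$ and $k\in\N$ let
$$F(s,k)=\{x\in X : f(x+tc)\leq f(x)+st\ \mbox{ for all } t\in[0,1/k],\ c\in C_k\}.$$
These sets are closed and increase with $s$ and with $k$. The elements of the Borel set
$$F=\bigcap_{s>\sigma}\ \bigcup_{k}F(s,k)$$
will be called {\em flat} points. A measure $\mu$ on $X$ will be called {\em steep} if there are $M,k\in\N$ and $s>\sigma$ such that
\begin{equation}\label{steep}
\int\big(f_M(x+tc)-f(x)\big)\,d\mu(x)\geq st\quad\mbox{ for all } t\in[0,1/k],\ c\in C_k.
\end{equation}
Note that \eqref{steep} remains true when $M$ or $k$ is increased.

\begin{lemma}\label{restrict}
Let $G\subset X$ be open. If $G\cup F$ carries a steep measure, then some compact subset of $G$ carries a steep measure.
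\end{lemma}

\pf
Let $\mu$ satisfy \eqref{steep} and $\mu(G\cup F)=1$. Choose $s'$ with $\sigma<s'<s$ and $\theta>0$ with $(M+|s'|)\theta<s-s'$. The measure $\mu$ is inner regular with respect to compact sets, and the sets $F(s',j)$, $j\in\N$, increase to a set containing $F$. Hence there are a compact $K\subset G$ and $j\geq k$ such that the complement $R$ of $K\cup F(s',j)$ has measure less than $\theta$.

Let $t\in[0,1/j]$ and $c\in C_j$. The integrand in \eqref{steep} is at most $s't$ on $F(s',j)\setminus K$, which has measure $1-\mu(K)-\mu(R)$, and it is at most $Mt$ everywhere. Therefore
\begin{align*}
\int_K\big(f_M(x+tc)-f(x)\big)\,d\mu(x)
&\geq st-s't\big(1-\mu(K)-\mu(R)\big)-Mt\,\mu(R)\\
&\geq s't\,\mu(K)+t\big(s-s'-(M+|s'|)\theta\big).
\end{align*}
The last summand is positive for $t>0$. So $\mu(K)>0$, and the normalized restriction of $\mu$ to $K$ satisfies \eqref{steep} with $M$, $j$ and $s'$.
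\eop

\begin{lemma}\label{key}
Let $\Omega\subset X$ be open and let $N$ be a Haar null set such that every point of $\Omega\setminus N$ is flat. Then $\Omega$ carries no steep measure.
\end{lemma}

\pf
The main work lies in the following assertion.
\smallskip

\noindent{\em Claim. Let $G\subset W\subset\Omega$ be open sets with $W\setminus G\subset E_n$ for some $n$. If $W$ carries a steep measure, then so does $G$.}
\smallskip

By Lemma \ref{restrict} there is a steep measure $\mu$ carried by a compact set $K\subset W$. Choose $\rho>0$ with $K+3\rho B_X\subset W$. Take $M$, $k$ and $s$ as in \eqref{steep}, with $M$ and $k$ so large that
\begin{equation}\label{Mlarge}
M\geq n+2,\qquad (M-1)\rho\geq2\norm{f}_\infty,\qquad \delta:=1/k\leq\rho.
\end{equation}
Next choose $\eta\in(0,1]$ with $s-4\eta>\sigma$, and $\gamma>0$ with $2\gamma<\eta\delta$. Since $K$ is compact and $f$ is continuous, there is $r\in(0,\rho]$ such that $Mr\leq\gamma$ and $|f(x+u)-f(x)|\leq\gamma$ for all $x\in K$ and $u\in rB_X$.

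We first spread out $\mu$. Let $\nu$ be a measure carried by $rB_X$ that vanishes on all translates of $N$, and let $\lambda=\mu*\nu$. Then $\lambda$ is carried by $K+\rho B_X$, and by Fubini's theorem
\begin{equation}\label{null}
\lambda(N-h)=0\quad\mbox{ for all } h\in X.
\end{equation}
By the choice of $r$ we have $\int f\,d\lambda\leq\int f\,d\mu+\gamma$ and, for every $h$,
$$\int f_M(x+h)\,d\lambda(x)\geq\int f_M(x+h)\,d\mu(x)-\gamma.$$
Thus \eqref{steep} yields
\begin{equation}\label{almost}
\int f_M(x+h)\,d\lambda(x)\geq\int f\,d\lambda+st-2\gamma\quad\mbox{ for all }(t,h)\in\Gamma,
\end{equation}
where
$$\Gamma=\{(t,tc) : t\in[0,\delta],\ c\in C_k\}.$$

The set $\Gamma$ is closed in $\R\times X$ because $C_k$ is closed and bounded. Let $L^1(\lambda;X)$ be the Bochner space, whose elements we represent by Borel maps from $X$ to $X$. Then $T=\Gamma\times L^1(\lambda;X)$ is complete for the metric
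$$d\big((t,h,v),(t',h',v')\big)=|t-t'|+\norm{h-h'}+\int\norm{v-v'}\,d\lambda.$$
Define on $T$
$$\Phi(t,h,v)=\int\Big(f(v(x))+M\norm{v(x)-x-h}\Big)\,d\lambda(x)-(s-\eta)t.$$
Since $f$ is bounded and continuous, $\Phi$ is continuous. The identity map belongs to $L^1(\lambda;X)$, and $\Phi(0,0,\id)=\int f\,d\lambda$. The integrand is at least $f_M(x+h)$, so by \eqref{almost}
\begin{equation}\label{lower}
\Phi(t,h,v)\geq\Phi(0,0,\id)+\eta t-2\gamma.
\end{equation}
Ekeland's principle gives a point $q_0=(t_0,h_0,v_0)\in T$ with $\Phi(q_0)\leq\Phi(0,0,\id)$ and
\begin{equation}\label{ekeland}
\Phi(q)-\Phi(q_0)+\eta\,d(q,q_0)\geq0\quad\mbox{ for all } q\in T.
\end{equation}
From \eqref{lower} we get $t_0\leq2\gamma/\eta<\delta$. Let $\mu_0$ be the image of $\lambda$ under $v_0$. We show that $\mu_0$ is carried by $G\cup F$ and is steep. The Claim then follows from Lemma \ref{restrict}.

For the first point, let $A$ be a Borel set and let $v(x)=x+h_0$ on $A$ and $v(x)=v_0(x)$ elsewhere. For $q=(t_0,h_0,v)$ inequality \eqref{ekeland} reads
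$$\int_A\Big(f(x+h_0)-f(v_0(x))-(M-\eta)\norm{v_0(x)-x-h_0}\Big)\,d\lambda(x)\geq0.$$
Since $A$ is arbitrary and $\eta\leq1$, we have
\begin{equation}\label{pointwise}
(M-1)\norm{v_0(x)-x-h_0}\leq f(x+h_0)-f(v_0(x))
\end{equation}
for $\lambda$-almost all $x$. Almost all $x$ also satisfy $x\in K+\rho B_X$ and, by \eqref{null}, $x+h_0\notin N$. Consider an $x$ with these three properties. By \eqref{Mlarge} and \eqref{pointwise} we have $\norm{v_0(x)-x-h_0}\leq\rho$. As $\norm{h_0}\leq\delta\leq\rho$, it follows that $v_0(x)\in K+3\rho B_X\subset W$.

Suppose that $v_0(x)\notin G$. Then $v_0(x)\in E_n$, so the right hand side of \eqref{pointwise} is at most $n\norm{v_0(x)-x-h_0}$. Because $M-1>n$, this forces $v_0(x)=x+h_0$. Thus $v_0(x)$ lies in $\Omega\setminus N$ and is flat. We have shown that $\mu_0(G\cup F)=1$.

For the second point, fix $t\in[0,\delta-t_0]$ and $c\in C_k$. Since $C_k$ is convex, $(t_0+t,h_0+tc)\in\Gamma$. Let $w\in L^1(\lambda;X)$ and $q=(t_0+t,h_0+tc,w)$. The triangle inequality gives
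$$\Phi(q)-\Phi(q_0)\leq\int\Big(f(w)-f(v_0)+M\norm{w-v_0-tc}\Big)\,d\lambda-(s-\eta)t$$
and
$$d(q,q_0)\leq3t+\int\norm{w-v_0-tc}\,d\lambda.$$
Inserting these two estimates into \eqref{ekeland} we obtain
\begin{equation}\label{allw}
\int\Big(f(w)+(M+1)\norm{w-v_0-tc}-f(v_0)\Big)\,d\lambda\geq(s-4\eta)t.
\end{equation}
Now let $\theta>0$ and let $(y_j)$ be a dense sequence in $X$. Define $w(x)$ to be the first $y_j$ for which
$$f(y_j)+(M+1)\norm{y_j-v_0(x)-tc}<f_{M+1}(v_0(x)+tc)+\theta.$$
Such a $y_j$ exists because $f$ is continuous. The map $w$ is Borel, and $w-v_0$ is bounded because $f$ is, so $w\in L^1(\lambda;X)$. Using this $w$ in \eqref{allw} and letting $\theta$ tend to zero we arrive at
$$\int\big(f_{M+1}(y+tc)-f(y)\big)\,d\mu_0(y)\geq(s-4\eta)t.$$
Hence $\mu_0$ satisfies \eqref{steep} with $M+1$, with $s-4\eta>\sigma$, and with any integer $k'\geq k$ such that $1/k'\leq\delta-t_0$. This proves the Claim.
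\smallskip

Consider now the family of those open subsets of $\Omega$ that carry no steep measure. It contains the empty set. It also contains the union of each of its chains: if the union carried a steep measure, then by Lemma \ref{restrict} so would a compact subset of it, and hence a member of the chain. By Zorn's lemma the family has a maximal element $G$.

Suppose that $G\neq\Omega$. Then $\Omega\setminus G$ is a non-empty $G_\delta$-subset of $X$ which is covered by the closed sets $E_n$. By Baire's theorem there are $n$ and an open set $V\subset\Omega$ with $\emptyset\neq V\setminus G\subset E_n$. By the Claim, $W=G\cup V$ carries no steep measure. This contradicts the maximality of $G$, so $G=\Omega$.
\eop

For a function $f$ defined near $x$ and a non-empty bounded set $C$, define the lower derivative of $f$ at $x$ along $C$ by
$$\lowD f(x;C)=\lim_{r\downarrow0}\ \inf\Big\{\frac{f(x+tu)-f(x)}{t} : 0<t\leq r,\ \dist(u,C)\leq r\Big\}.$$
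If $f$ is the norm and $x=0$, this equals $\inf_{c\in C}\norm{c}$. In that case \eqref{simineq} below has the form of Simons' inequality, with the set of derivatives in the role of the boundary.

\begin{theorem}\label{simons}
Let $X$ be a separable Banach space, $\Omega\subset X$ open, $x_0\in\Omega$, and let $f:\Omega\to\R$ be pointwise Lipschitz. Suppose that $f$ is Fr\'echet differentiable at each point of $D=\Omega\setminus N$, where $N$ is Haar null.
\begin{enumerate}
\item[(a)] For every bounded sequence $(h_n)$ in $X$,
\begin{equation}\label{simineq}
\sup_{x\in D}\ \limsup_n f'(x)(h_n)\ \geq\ \lowD f\big(x_0;\co\{h_n : n\in\N\}\big).
\end{equation}
\item[(b)] Let $\varphi\in X^*$ and $\eps\geq0$ be such that
$$f(x_0+h)\geq f(x_0)+\varphi(h)-\eps\norm{h}$$
for all sufficiently small $h$. Then $\dist(\varphi,\co f'(D))\leq\eps$.
\end{enumerate}
\end{theorem}

\pf
(a) Both sides of \eqref{simineq} are positively homogeneous in $(h_n)$, so we assume $h_n\in B_X$. Let $C_k$ be the closed convex hull of $\{h_n : n\geq k\}$. If \eqref{simineq} fails, there are real numbers $\sigma<s$ with
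$$\limsup_n f'(x)(h_n)\leq\sigma\ \mbox{ for all } x\in D,\qquad s<\lowD f(x_0;C_1).$$
Choose a closed ball $Q\subset\Omega$ centred at $x_0$ on which $f$ is bounded. Replace $\Omega$ by the interior of $Q$, and $f$ by its composition with the radial retraction of $X$ onto $Q$, which is a Lipschitz map. The displayed inequalities persist, and $f$ is now bounded and pointwise Lipschitz on all of $X$. So we are in the setting of Lemma \ref{key}.

Every $x\in\Omega\setminus N$ is flat. Indeed, given $\theta>0$, choose $k$ such that $f'(x)(h_n)\leq\sigma+\theta$ for $n\geq k$ and
$$f(x+h)\leq f(x)+f'(x)(h)+\theta\norm{h}\quad\mbox{ for }\norm{h}\leq1/k.$$
Then $f'(x)\leq\sigma+\theta$ on $C_k$, and therefore $x\in F(\sigma+2\theta,k)$.

On the other hand, the Dirac measure at $x_0$ is steep. To see this, choose $r>0$ such that $f(x_0+tu)\geq f(x_0)+st$ whenever $0<t\leq r$ and $\dist(u,C_1)\leq r$. Choose $n$ with $x_0\in E_n$, and $M\geq n$ with $(M-n)r-n\geq s$. Let $0<t\leq r$, $c\in C_1$ and $u\in X$. We assert that
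$$f(x_0+tu)+Mt\norm{u-c}\geq f(x_0)+st.$$
If $\norm{u-c}\leq r$, this follows from the choice of $r$. Otherwise the left hand side is at least
$$f(x_0)-nt\norm{u}+Mt\norm{u-c}\geq f(x_0)+t\big((M-n)\norm{u-c}-n\big)\geq f(x_0)+st.$$
Taking the infimum over $u$ gives $f_M(x_0+tc)\geq f(x_0)+st$. By continuity this holds for $t=0$ as well. So \eqref{steep} is satisfied for $k\geq1/r$, contrary to Lemma \ref{key}.

(b) Suppose that the distance exceeds $\eps$. By the Hahn-Banach theorem there are $z\in X^{**}$ of norm one and $s\in\R$ such that
$$\sup_{x\in D}z(f'(x))<s-\eps\quad\mbox{and}\quad s<z(\varphi).$$
The set $f'(D)\cup\{\varphi\}$ is norm separable by Lemma \ref{sep}. Goldstine's theorem therefore provides a sequence $(h_n)$ in $B_X$ with $\psi(h_n)\to z(\psi)$ for each $\psi$ in this set. After dropping finitely many terms we have $\varphi\geq s$ on $C=\co\{h_n : n\in\N\}$. If $r$ is small, $0<t\leq r$ and $\dist(u,C)\leq r$, then
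$$\frac{f(x_0+tu)-f(x_0)}{t}\geq\varphi(u)-\eps\norm{u}\geq s-r\norm{\varphi}-\eps(1+r).$$
Thus the right hand side of \eqref{simineq} is at least $s-\eps$, while its left hand side is less than $s-\eps$. This contradicts (a).
\eop

Already on the real line, the Cantor function shows that in Theorem \ref{simons} it would not be enough for $f$ to be continuous. For SSD functions, however, continuity suffices by Lemma \ref{ae}. This leads to the following extension of a well-known property of smooth functions on non-Asplund spaces (compare \cite{LW} and \cite[Ch.\ III]{DGZ}).

\begin{theorem}\label{maxprinciple}
Let $X$ be a Banach space that is not an Asplund space and let $U\subset X$ be open and bounded. If $f:\overline{U}\to\R$ is continuous and is SSD on $U$, then $f(U)$ is contained in the closure of $f(\partial U)$.
\end{theorem}

\pf
Otherwise there are $x_1\in U$ and $a>0$ such that the function $g=|f-f(x_1)|$ satisfies $g\geq a$ on $\partial U$. This function is continuous on $\overline U$ and vanishes at $x_1$. It is also SSD on $U$. Indeed, near a point where $g\neq0$ it coincides with $f-f(x_1)$ or with $f(x_1)-f$, and at a point where $g=0$ its difference quotients are the absolute values of those of $f$.

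There is a closed separable subspace $Y$ of $X$ with non-separable dual, and by enlarging $Y$ we may assume that $x_1\in Y$. The restriction of $g$ to $U\cap Y$ is SSD, and the boundary of $U\cap Y$ in $Y$ is contained in $\partial U$. So we may assume that $X$ is separable and $X^*$ is not. By Lemma \ref{ae}, $g$ is pointwise Lipschitz on $U$ and Fr\'echet differentiable on a set $D=U\setminus N$ with $N$ Haar null.

Let $R=\sup_{x\in U}\norm{x-x_1}$, let $\varphi\in X^*$ with $\norm{\varphi}<a/R$, and let $\eps>0$. Ekeland's principle, applied to $g-\varphi$ on $\overline U$ with starting point $x_1$, gives $x_0\in\overline U$ such that
$$g(x_0)\leq\varphi(x_0-x_1)<a$$
and
$$g(y)\geq g(x_0)+\varphi(y-x_0)-\eps\norm{y-x_0}\quad\mbox{ for all } y\in\overline U.$$
The first inequality shows that $x_0\in U$. The second one, together with Theorem \ref{simons}(b), shows that $\dist(\varphi,\co g'(D))\leq\eps$. Since $\eps$ was arbitrary, the norm closure of $\co g'(D)$ contains the open ball of radius $a/R$ about the origin of $X^*$. By Lemma \ref{sep} this closure is separable. Hence $X^*$ is separable, which is a contradiction.
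\eop

In particular, if $X$ is not an Asplund space and $f$ is continuous on $B_X$ and SSD in its interior, then $\sup_{x\in B_X}\big|f(x)-\norm{x}\big|\geq1/2$. So no such function approximates the norm better than a constant does. The question from the beginning is now answered as well.

\begin{theorem}\label{main}
A real Banach space that admits a continuous strongly subdifferentiable bump function is an Asplund space.
\end{theorem}

\pf
Let $f$ be such a bump and let $U$ be an open ball containing its support. Then $f$ vanishes on $\partial U$ but not on all of $U$. By Theorem \ref{maxprinciple} this is possible only in an Asplund space.
\eop

\begin{thebibliography}{99}

\bibitem{BL} Y. Benyamini, J. Lindenstrauss, {\em Geometric nonlinear functional analysis, Vol.\ 1}, Amer. Math. Soc. Colloq. Publ. 48, Providence, 2000.

\bibitem{Bon} D. Bongiorno, Stepanoff's theorem in separable Banach spaces, {\em Comment. Math. Univ. Carolin.} 39 (1998), 323--335.

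\bibitem{Chr1} J. P. R. Christensen, On sets of Haar measure zero in abelian Polish groups, {\em Israel J. Math.} 13 (1972), 255--260.

\bibitem{Chr2} J. P. R. Christensen, Measure theoretic zero sets in infinite dimensional spaces and applications to differentiability of Lipschitz mappings, {\em Publ. D\'ep. Math. (Lyon)} 10 (1973), 29--39.

\bibitem{CL} F. H. Clarke, Yu. S. Ledyaev, Mean value inequalities in Hilbert space, {\em Trans. Amer. Math. Soc.} 344 (1994), 307--324.

\bibitem{CP} M. D. Contreras, R. Pay\'a, On upper semicontinuity of duality mappings, {\em Proc. Amer. Math. Soc.} 121 (1994), 451--459.

\bibitem{DGZ} R. Deville, G. Godefroy, V. Zizler, {\em Smoothness and renormings in Banach spaces}, Pitman Monographs and Surveys in Pure and Applied Mathematics 64, Longman, 1993.

\bibitem{Eke} I. Ekeland, On the variational principle, {\em J. Math. Anal. Appl.} 47 (1974), 324--353.

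\bibitem{EL} I. Ekeland, G. Lebourg, Generic Fr\'echet-differentiability and perturbed optimization problems in Banach spaces, {\em Trans. Amer. Math. Soc.} 224 (1976), 193--216.

\bibitem{FWZ} M. Fabian, J. H. M. Whitfield, V. Zizler, Norms with locally Lipschitzian derivatives, {\em Israel J. Math.} 44 (1983), 262--276.

\bibitem{FP} C. Franchetti, R. Pay\'a, Banach spaces with strongly subdifferentiable norm, {\em Boll. Un. Mat. Ital. B (7)} 7 (1993), 45--70.

\bibitem{God} G. Godefroy, Boundaries of a convex set and interpolation sets, {\em Math. Ann.} 277 (1987), 173--184.

\bibitem{GMZ} G. Godefroy, V. Montesinos, V. Zizler, Strong subdifferentiability of norms and geometry of Banach spaces, {\em Comment. Math. Univ. Carolin.} 36 (1995), 493--502.

\bibitem{GuMZ} A. J. Guirao, V. Montesinos, V. Zizler, {\em Open problems in the geometry and analysis of Banach spaces}, Springer, 2016.

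\bibitem{LW} E. B. Leach, J. H. M. Whitfield, Differentiable functions and rough norms on Banach spaces, {\em Proc. Amer. Math. Soc.} 33 (1972), 120--126.

\bibitem{Maly} J. Mal\'y, A simple proof of the Stepanov theorem on differentiability almost everywhere, {\em Exposition. Math.} 17 (1999), 59--61.

\bibitem{Rode} G. Rod\'e, Superkonvexit\"at und schwache Kompaktheit, {\em Arch. Math. (Basel)} 36 (1981), 62--72.

\bibitem{Sim} S. Simons, A convergence theorem with boundary, {\em Pacific J. Math.} 40 (1972), 703--708.

\end{thebibliography}
\end{document}
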